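\documentclass[envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,booktabs}

\newcommand{\ELO}{\ensuremath{\mathcal{ELO}}}
\newcommand{\ELOu}{\ensuremath{\mathcal{ELO}_{u}}}
\newcommand{\ELOud}{\ensuremath{\mathcal{ELO}_{u}^{\iota}}}
\newcommand{\ALCO}{\ensuremath{\mathcal{ALCO}}}
\newcommand{\ALCOu}{\ensuremath{\mathcal{ALCO}_{u}}}
\newcommand{\ALCOd}{\ensuremath{\mathcal{ALCO}^{\iota}}}
\newcommand{\ALCOud}{\ensuremath{\mathcal{ALCO}_{u}^{\iota}}}
\newcommand{\PTime}{\textsc{PTime}}
\newcommand{\ExpTime}{\textsc{ExpTime}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Gmc}{\mathcal{G}}
\newcommand{\Imc}{\mathcal{I}}
\newcommand{\Jmc}{\mathcal{J}}
\newcommand{\Kmc}{\mathcal{K}}
\newcommand{\Lmc}{\mathcal{L}}
\newcommand{\Mmc}{\mathcal{M}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Rmc}{\mathcal{R}}
\newcommand{\Smc}{\mathcal{S}}
\newcommand{\Tmc}{\mathcal{T}}
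\newcommand{\sub}{\sqsubseteq}
\newcommand{\coh}{\rightsquigarrow}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On Referring Expressions for Names\\ That May Not Denote}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A \emph{referring expression} for an individual name is a concept, over a prescribed signature, that an ontology makes equivalent to that name. Artale, Mazzullo, Ozaki and Wolter proved that its existence in the free description logic \ELOud{} is decidable in polynomial time if the name denotes in every model, and left the general case open. We remove this hypothesis. Under \ELOud{} ontologies the problem is \PTime-complete whether the expression is sought in \ELO{} or in \ALCO, with or without the universal role, and with or without definite descriptions. An expression can also be computed in polynomial time, as a DAG. Moreover, every first-order definable name is definable in \ALCOd, and even in \ELO{} if it always denotes. Finally, we answer the two other questions about \ELOud{} raised in that work. Canonical models can require exponentially many elements, and the concepts of \ELOud{} are exactly the first-order formulas preserved under products and a new notion of simulation.
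\end{abstract}

\section{Introduction}

An object can be picked out by a name, such as `Paper 17', or by a definite description, such as `the winner of the best paper award'. Both are \emph{referring expressions} (REs), and both may fail to refer: there may be only sixteen papers, and the award may be shared. Artale, Mazzullo, Ozaki and Wolter~\cite{AMOW} introduced \emph{free description logics} (free DLs) for such phrases. Individual names are interpreted by a partial function, and a concept $\{\iota C\}$ is equal to $C$ if $C$ has exactly one element and is empty otherwise. Their main languages, \ELOud{} and \ALCOud, also have nominals and the universal role $u$.

The central problem of~\cite{AMOW} is \emph{RE existence}: given an ontology $\Omc$, a name $a$ and a signature $\Sigma$, is there a concept $C$ over $\Sigma$ with $\Omc\models\{a\}\equiv C$? For \ELOud, it is shown there to be in \PTime{} provided that $a$ denotes in all models of $\Omc$. Under this hypothesis, definite descriptions can be eliminated from $C$. Thus the case left open is the one in which they matter. Consider the following ontology about an election:
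\begin{gather*}
\top\sub\exists u.(\mathsf{Cand}\sqcap\mathsf{BoardChoice})\sqcap\exists u.(\mathsf{Cand}\sqcap\mathsf{MemberChoice}),\\
\mathsf{BoardChoice}\sqcap\mathsf{MemberChoice}\sub\{\mathsf{consensus}\},\\
\{\mathsf{consensus}\}\equiv\mathsf{Cand}\sqcap\exists u.\{\mathsf{consensus}\}.
\end{gather*}
The board and the members each choose a candidate. Anyone chosen by both is the consensus candidate, and then nobody else stands. The ontology entails $\{\mathsf{consensus}\}\equiv\{\iota\,\mathsf{Cand}\}$. But no RE over $\{\mathsf{Cand}\}$ avoids descriptions, even if negation is allowed, since it could not tell a model consisting of one candidate from a model consisting of two rivals. The description works by forcing two elements to coincide. In general, one identification enables further ones, and there are infinitely many descriptions to choose from.

We show that \ELOud{} RE existence is \PTime-complete, with no assumption on the name. In fact, under \ELOud{} ontologies this holds for each of the eight DLs defined in~\cite{AMOW} over partial interpretations as the language of REs, including the four with negation. For REs in \ALCOud, the bound available from~\cite{AMOW} was 2\ExpTime. This completes the following table, in which the entries in bold are new and the others are from~\cite{AMOW}.
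\begin{center}
\begin{tabular}{l@{\quad}c@{\quad}c@{\quad}c}
\toprule
ontology & RE in \ELOud & RE in \ALCOud & first-order RE\\
\midrule
\ELOud & \textbf{PTime-complete} & \textbf{PTime-complete} & in \PTime\\
\ALCOud & undecidable & 2\ExpTime-complete & \ExpTime-complete\\
\bottomrule
\end{tabular}
\end{center}
Our algorithm also constructs an RE. It does so in polynomial time if subconcepts are shared, while without sharing exponential length can be unavoidable.

We next compare the languages of REs. Both \ELOud{} and \ALCOud{} lack the projective Beth definability property for individuals~\cite{AMOW}. We show that the property holds for their combination: under an \ELOud{} ontology, every name definable in first-order logic (FO) has an RE in \ALCOud, and even one without $u$. The example above shows that descriptions are essential for this. If the name always denotes, then \ELO{} is enough.

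Finally, we settle the two further open problems on \ELOud{} listed in~\cite{AMOW}. We prove that canonical models for \ELOud{} concepts have exponential size in the worst case, and we characterise the expressive power of these concepts within FO.

\section{Free Description Logics}

\subsection{Syntax}

We follow~\cite{AMOW}. The concepts of \ALCOud{} are given by
\[
C::=\top\mid\bot\mid P\mid\{a\}\mid\{\iota C\}\mid\neg C\mid C\sqcap C\mid\exists r.C\mid\exists u.C,
\]
where $P$ is a concept name, $a$ an individual name and $r$ a role name. We use $\sqcup$, $\Rightarrow$ and $\forall$ as abbreviations. Dropping negation gives \ELOud. Omitting $\iota$ or $u$ from the name of a language drops the corresponding constructor. We call the resulting languages \emph{the eight DLs}.

An \emph{atom} is a concept name or a concept $\{a\}$. We count $C$ as a subconcept of $\{\iota C\}$. An \emph{ontology} is a finite set of concept inclusions (CIs) $C\sub D$; assertions can be encoded by CIs~\cite[Section~2.3]{AMOW}. A \emph{signature} $\Sigma$ is a finite set of names, and an $\Lmc(\Sigma)$ concept is a concept of $\Lmc$ with all names in $\Sigma$. The role $u$ does not count as a name. When $\Sigma$ is fixed, we call the $\ELO(\Sigma)$ concepts \emph{plain}.

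\subsection{Semantics}

A \emph{partial interpretation} $\Imc$, or just \emph{interpretation}, is a DL interpretation with non-empty domain $\Delta^\Imc$ in which $a^\Imc$ may be undefined, in which case $\{a\}^\Imc=\emptyset$. It is \emph{total} if every $a^\Imc$ is defined. We set $u^\Imc=\Delta^\Imc\times\Delta^\Imc$, and $\{\iota C\}^\Imc=C^\Imc$ if $|C^\Imc|=1$, while $\{\iota C\}^\Imc=\emptyset$ otherwise. The other clauses are standard. For a possibly infinite set $\Tmc$ of CIs, $C\sub_\Tmc D$ means $\Tmc\models C\sub D$. A name $a$ \emph{denotes w.r.t.}~$\Tmc$ if it is defined in all models of $\Tmc$.

\subsection{Basic Properties}\label{sec:basic}

\textbf{(1)} We view interpretations as FO structures in which individual names are unary predicates with at most one element. So compactness and $\omega$-saturated elementary extensions are available~\cite{CK}. Entailment on total interpretations reduces to entailment on partial ones by adding $\top\sub\exists u.\{b\}$ for all names $b$ under consideration.

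\smallskip\noindent
\textbf{(2)} We use the following theorem of~\cite[Section~3.2]{AMOW}: \emph{whether an \ELOud{} ontology entails an \ELOud{} CI is decidable in polynomial time.} It remains true when concepts are given as \emph{DAGs}, with one node for each distinct subconcept, since every node can be abbreviated by a fresh concept name.

\smallskip\noindent
\textbf{(3)} In the direct product $\Imc\times\Jmc$, a name denotes iff it denotes in both factors. A product of two sets is non-empty, or a singleton, iff both sets are. Hence, by induction, $C^{\Imc\times\Jmc}=C^\Imc\times C^\Jmc$ for all \ELOud{} concepts $C$.

\smallskip\noindent
\textbf{(4)} For an \ELOud{} concept $C$, define the \ELO{} concept $C^\flat$ by setting $\{\iota D\}^\flat=D^\flat$ and $(\exists u.D)^\flat=\top$, and letting $\flat$ commute with the other constructors. Let $\gamma(C)$ be the conjunction of $\exists u.D^\flat$, for the subconcepts $\exists u.D$ of $C$, and of $\exists u.\{\iota D^\flat\}$, for its subconcepts $\{\iota D\}$. Then
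\[
C\equiv C^\flat\sqcap\gamma(C)
\]
is valid. This follows by induction, because each $\gamma(D)$ holds either everywhere or nowhere, and $\{\iota D\}\equiv D\sqcap\exists u.\{\iota D\}$.

\smallskip\noindent
\textbf{(5)} Let $\Tmc$ be a satisfiable set of CIs. A concept is \emph{inhabited} if it is non-empty in every model of $\Tmc$, and \emph{unique} if it is a singleton in every model of $\Tmc$. Subconcepts of inhabited \ELOud{} concepts are inhabited. An inhabited atom occurs in $\Tmc$, and an inhabited $\{a\}$ is unique. We often use that \emph{if $C$ is inhabited, $F$ is unique and $C\sub_\Tmc F$, then $\Tmc\models C\equiv F$.}

\section{Canonical Models}\label{sec:can}

All our models are built from types. Let $\Tmc$ be a satisfiable set of \ALCOud{} CIs. Let $\Phi$ be a \emph{closed} set, that is, a set of \ELOud{} concepts that contains $\top$ and is closed under subconcepts. We say that $\Phi$ \emph{covers} $\Tmc$ if it contains both sides of each CI in $\Tmc$. For an inhabited \ALCOud{} concept $G$, put
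\[
t(G)=\{E\in\Phi\mid G\sub_\Tmc E\}.
\]
A \emph{type} is a set $t\subseteq\Phi$ such that every finite, possibly empty, conjunction $G$ of members of $t$ is inhabited and satisfies $t(G)\subseteq t$. Each $t(G)$ is a type. A type is \emph{singular} if it contains a unique concept $F$. By Property~(5), it is then equal to $t(F)$.

\begin{lemma}\label{lem:truth}
Let each element $x$ of an interpretation $\Imc$ be labelled with a type $t_x$ so that:
\begin{description}
\item[(L1)] for atoms $P\in\Phi$, we have $x\in P^\Imc$ iff $P\in t_x$;
\item[(L2)] for $\exists r.E\in\Phi$ with $r$ a role name, we have $\exists r.E\in t_x$ iff $E\in t_y$ for some $r$-successor $y$ of $x$;
\item[(L3)] every inhabited $E\in\Phi$ is in the label of some element, and it is in the label of exactly one element iff it is unique.
\end{description}
Then $x\in E^\Imc$ iff $E\in t_x$, for all $E\in\Phi$. In particular, $\Imc$ satisfies all CIs between members of $\Phi$ that $\Tmc$ entails.
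\end{lemma}

The \emph{type model} $\Mmc$ of $\Tmc$ over $\Phi$ has an element $(t,0)$ for each type $t$, and a second copy $(t,1)$ if $t$ is not singular. Both are labelled with $t$. An atom holds exactly where it is in the label. There is an $r$-edge from $(t,i)$ to $(t',j)$ iff $t\coh_r t'$, which means that $\exists r.E\in t$ whenever $\exists r.E\in\Phi$ and $E\in t'$.

If $\Phi$ is finite and covers $\Tmc$, we also define the \emph{small model} $\Kmc$, a semantic variant of the canonical model in~\cite{AMOW}. It consists of the elements $(t(E),i)$ of $\Mmc$ with $E\in\Phi$ inhabited, with the same labels and atoms. It has an $r$-edge from $(t(E),i)$ to $(t(E'),j)$ iff $E\sub_\Tmc\exists r.E'$. In both models we write $[E]$ for $(t(E),0)$.

\begin{lemma}\label{lem:models}
Both $\Mmc$ and $\Kmc$ satisfy (L1)--(L3). The model $\Kmc$ is computable in polynomial time. For every \ELO{} concept $D$, we have $(t(E),i)\in D^\Kmc$ iff $E\sub_\Tmc D$. Hence $D$ is inhabited iff $D^\Kmc\neq\emptyset$.
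\end{lemma}

The next lemma reduces statements about arbitrary \ELO{} concepts to statements about $\Phi$. Its second part adapts a familiar property of $\mathcal{EL}$~\cite{LW}.

\begin{lemma}\label{lem:cons}
Let $\Phi$ be finite and cover $\Tmc$, and let $D$ be an inhabited \ELO{} concept.
\begin{enumerate}
\item If $|D^\Mmc|=1$, in particular if $D$ is unique, then $\Tmc\models D\equiv F$ for some unique $F\in\Phi$.
\item If $D\sub_\Tmc\exists r.D'$ with $D'$ in \ELO, then $D\sub_\Tmc F\sub_\Tmc\exists r.D'$ for some $F\in\Phi$, or $D$ has a top-level conjunct $\exists r.D_1$ with $D_1\sub_\Tmc D'$.
\end{enumerate}
\end{lemma}

Let $\Omc$ be an ontology and $A$ a concept, both in \ELOud. Call $(\Imc,d)$ \emph{canonical} for $\Omc$ and $A$ if $\Imc\models\Omc$ and, for all \ELOud{} concepts $C$, we have $d\in C^\Imc$ iff $A\sub_\Omc C$. Polynomial size is achieved in~\cite{AMOW} when $C$ ranges over \ELOu{} only, and it is asked whether this extends to \ELOud. It does not.

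\begin{theorem}\label{thm:can}
If $A$ is satisfiable w.r.t.~$\Omc$, and $\Omc$ and $A$ have $n$ subconcepts, then they have a canonical model with $2^{O(n)}$ elements. For $\Omc_n=\{\{a\}\equiv P_i\sqcap Q_i\mid 1\le i\le n\}$ and $A=\{a\}$, every canonical model has more than $2^n$ elements.
\end{theorem}

\section{Simulations and Expressive Power}\label{sec:sim}

Fix a signature $\Sigma$. Recall that $Z\subseteq\Delta^\Imc\times\Delta^\Jmc$ is an \emph{$\ELO(\Sigma)$ simulation} if, for all $(x,y)\in Z$, every atom over $\Sigma$ true at $x$ is true at $y$, and for $r\in\Sigma$ every $r$-successor of $x$ is $Z$-related to an $r$-successor of $y$. We write $(\Imc,x)\le_\Sigma(\Jmc,y)$ if such a relation contains $(x,y)$. Simulations preserve plain concepts.

To preserve descriptions, we must express that whatever $x$ has in common with a competitor of $y$ does not single out $x$. What two elements have in common is represented by their pair in the product. Thus we call an $\ELO(\Sigma)$ simulation $Z$ with domain $\Delta^\Imc$ an \emph{$\ELOud(\Sigma)$ simulation} if
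\begin{description}
\item[$(\iota)$] for all $(x,y)\in Z$ and $y'\in\Delta^\Jmc\setminus\{y\}$, there is $x'\in\Delta^\Imc\setminus\{x\}$ such that $(\Imc\times\Jmc,(x,y'))\le_\Sigma(\Imc,x')$.
\end{description}
We write $(\Imc,d)\le^\iota_\Sigma(\Jmc,e)$ if such a relation contains $(d,e)$. An FO formula $\varphi(x)$ is \emph{preserved under products} if $\Imc\models\varphi(d)$ and $\Jmc\models\varphi(e)$ imply $\Imc\times\Jmc\models\varphi((d,e))$.

\begin{theorem}\label{thm:sim}
For every signature $\Sigma$:
\begin{enumerate}
\item if $(\Imc,d)\le^\iota_\Sigma(\Jmc,e)$, then every $\ELOud(\Sigma)$ concept true at $d$ is true at $e$;
\item the converse holds if $\Imc$ and $\Jmc$ are $\omega$-saturated;
\item an FO formula $\varphi(x)$ is equivalent to an $\ELOud(\Sigma)$ concept iff it is preserved under $\le^\iota_\Sigma$ and under products.
\end{enumerate}
\end{theorem}

\section{Existence of Referring Expressions}\label{sec:re}

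An \emph{$\Lmc(\Sigma)$ RE for $a$ under $\Omc$} is an $\Lmc(\Sigma)$ concept $C$ with $\Omc\models\{a\}\equiv C$. An FO$(\Sigma)$ RE is defined likewise, using a formula with one free variable. The problem \emph{$(\ELOud,\Lmc)$ RE existence} asks, given an \ELOud{} ontology $\Omc$, a name $a$ and a signature $\Sigma$, whether an $\Lmc(\Sigma)$ RE exists. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Lmc$ be any of the eight DLs. For \ELOud{} ontologies, on partial and on total interpretations:
\begin{enumerate}
\item $(\ELOud,\Lmc)$ RE existence is \PTime-complete;
\item if an $\Lmc(\Sigma)$ RE exists, then one can be computed as a DAG in polynomial time; hence there is one of at most exponential length, and exponential length can be necessary;
\item a name has an FO$(\Sigma)$ RE iff it has an $\ALCOud(\Sigma)$ RE iff it has an $\ALCOd(\Sigma)$ RE;
\item a name that denotes w.r.t.~the ontology has an FO$(\Sigma)$ RE iff it has an $\ELO(\Sigma)$ RE.
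\end{enumerate}
\end{theorem}

By Property~(1), it suffices to prove the positive statements on partial interpretations. We have seen that Point~(3) needs descriptions. The next example, modelled on one for $\mathcal{EL}_u$ in~\cite{FKW}, shows that it also needs negation.

\begin{example}
Let $\Sigma=\{b,P,Q\}$ and let $\Omc$ consist of
\begin{gather*}
\{a\}\sub\{b\},\qquad P\sqcap\exists u.\{a\}\sub Q,\\
\top\sub\exists u.(P\sqcap H),\qquad \{b\}\sqcap\exists u.(H\sqcap Q)\sub\{a\}.
\end{gather*}
Then $\{b\}\sqcap\forall u.(P\Rightarrow Q)$ is an RE for $a$. Let $\Imc$ have domain $\{0,1,2\}$, with $a=b=0$ and $P=Q=H=\{1,2\}$. Let $\Jmc$ have domain $\{0,1,2,3\}$, with $a$ undefined, $b=0$, $P=\{1,2,3\}$, $Q=\{1,2\}$ and $H=\{3\}$. Both are models of $\Omc$, and the identity on $\Delta^\Imc$ witnesses $(\Imc,0)\le^\iota_\Sigma(\Jmc,0)$. So $a$ has no $\ELOud(\Sigma)$ RE.
\end{example}

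We solve a more general problem. Fix $\Sigma$, an \ELOud{} ontology $\Omc$, and \ELOud{} concepts $A$ and $B$. An \emph{$\Lmc$ interpolant} is an $\Lmc(\Sigma)$ concept $C$ with $A\sub_\Omc C\sub_\Omc B$. REs are the case $A=B=\{a\}$.

\begin{theorem}\label{thm:int}
Let $\Lmc$ be one of the eight DLs other than \ALCOd. In polynomial time, one can decide whether an $\Lmc$ interpolant exists and, if so, compute one as a DAG.
\end{theorem}

The case of \ALCO{} needs an extra device and is treated at the end of the appendix. Until Lemma~\ref{lem:alg}, let $\Lmc$ be one of the other six languages.

Put $\Omc^+=\Omc\cup\{\top\sub\exists u.A\}$ and write $\sub_+$ for $\sub_{\Omc^+}$. Note that $A\sub_+C$ iff $A\sub_\Omc C$. If $\Omc^+$ is unsatisfiable, then $\bot$ is an interpolant, so we assume that it is satisfiable. Let $\Phi$ be the least closed set that covers $\Omc^+$ and contains $B$ and the atoms over $\Sigma$. Let $\Kmc$ be the small model of $\Omc^+$ over $\Phi$.

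A concept $D$ is \emph{accessible} if $A\sub_+\exists\pi.D$. Here $\exists\pi$ is $\exists u$ if $\Lmc$ has the universal role, in which case accessible just means $\Omc^+$-inhabited. Otherwise, $\exists\pi$ is some possibly empty prefix $\exists r_1\cdots\exists r_k$ with all $r_i\in\Sigma$. Let $\Kmc_0$ be the restriction of $\Kmc$ to the elements $(t(F),i)$ with $F\in\Phi$ accessible. It is closed under successors along roles in $\Sigma$. By Lemma~\ref{lem:models}, a plain concept is accessible iff it holds somewhere in $\Kmc_0$. For plain concepts and members of $\Phi$, a graph search from $[A]$ in $\Kmc$ decides accessibility and finds a witness $\pi$ of linear length.

Let $\Gamma$ be the set of all CIs \emph{entailed by $\Omc^+$} that have one of the following forms, where $D$ and $D'$ are plain and $D$ is accessible:
\begin{description}
\item[(G1)] $\top\sub\exists u.D$;
\item[(G2)] $\top\sub\exists u.\{\iota D\}$, if $\Lmc$ has descriptions;
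\item[(G3)] $D\sub D'$, if $\Lmc$ has negation.
\end{description}
For $\alpha\in\Gamma$, let $\hat\alpha$ be the $\Lmc(\Sigma)$ concept $\exists\pi.D$, $\exists\pi.\{\iota D\}$ or $\forall u.(D\Rightarrow D')$, respectively. Then $A\sub_\Omc\hat\alpha$, and $\alpha$ holds in every interpretation in which $\hat\alpha$ is non-empty. Consequently, if $\Gamma_0\subseteq\Gamma$ is finite, $D$ is plain, $A\sub_+D$ and $\Omc\cup\Gamma_0\models D\sub B$, then
\begin{equation}\label{eq:int}
D\sqcap\bigsqcap_{\alpha\in\Gamma_0}\hat\alpha
\end{equation}
is an $\Lmc$ interpolant. Interpolants of this shape always suffice.

\begin{lemma}\label{lem:crit}
The following are equivalent:
\begin{enumerate}
\item[(i)] an $\Lmc$ interpolant exists;
\item[(ii)] $\Omc\cup\Gamma\models D\sub B$ for some plain $D$ with $A\sub_+D$.
\end{enumerate}
For $\Lmc=\ALCOud$, they are also equivalent to:
\begin{enumerate}
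\item[(iii)] $A^\Imc\subseteq B^\Jmc$ for all models $\Imc,\Jmc$ of $\Omc$ that have the same domain and agree on $\Sigma$.
\end{enumerate}
\end{lemma}

The set $\Gamma$ is infinite, and by Theorem~\ref{thm:can} we cannot expect to read it off a small model. Instead, we keep a small model of the CIs selected so far and look for members of $\Gamma$ that it violates. For an element $x$ of a finite interpretation $\Imc$, define its \emph{unravellings} by $U^0_x=\top$ and
\[
U^{m+1}_x=\bigsqcap_{x\in P^\Imc}P\ \sqcap\bigsqcap_{(x,y)\in r^\Imc}\exists r.U^m_y,
\]
where $P$ and $r$ range over the atoms and role names over $\Sigma$. These are plain concepts, true at $x$, and $U^{m+1}_x\sub U^m_x$ is valid. Their DAGs have size polynomial in $m$, $|\Delta^\Imc|$ and $|\Sigma|$. As in~\cite{AMOW}, we also use a \emph{diagram} $\Dmc_\Imc$ with fresh concept names $X_x$. With the same ranges for $P$ and $r$, it consists of
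\[
\top\sub\exists u.X_x,\qquad X_x\sub P\ \text{ for }x\in P^\Imc,\qquad X_x\sub\exists r.X_y\ \text{ for }(x,y)\in r^\Imc.
\]
By induction, $\Dmc_\Imc\models X_x\sub D$ for every plain $D$ true at $x$. The diagram can be replaced by unravellings of polynomial depth.

\begin{lemma}\label{lem:unf}
Let $\Theta$ be a finite closed set that contains the atoms over $\Sigma$ and none of the names $X_x$. Let $\Smc$ be an ontology covered by $\Theta$, and $\Gmc$ a set of CIs $D\sub X_y$ with $D\in\Theta$. Put
\[
\Smc^m=\Smc\cup\{\top\sub\exists u.U^m_y\mid y\in\Delta^\Imc\}\cup\{D\sub U^m_y\mid (D\sub X_y)\in\Gmc\}.
\]
If $F\in\Theta$ and $\Smc\cup\Gmc\cup\Dmc_\Imc\models X_x\sub F$, then $\Smc^m\models U^m_x\sub F$ for all $m\ge|\Delta^\Imc|\cdot|\Theta|$.
\end{lemma}

We now describe the algorithm. Let $\Tmc_0=\Omc\cup\Dmc_{\Kmc_0}$, and write $X_F$ for $X_{[F]}$. Let $\Psi$ be the least closed set that includes $\Phi$, covers $\Tmc_0$ and contains all $\{\iota X_F\}$. Put $m=2|\Psi||\Phi|$. Start with $\Tmc=\Tmc_0$ and an empty set $\Rmc$ of \emph{records}.

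In each \emph{round}, compute the small model $\Jmc$ of $\Tmc$ over $\Psi$. For every $\Tmc$-inhabited $E\in\Psi$, let $D_E$ be the unravelling of $[E]$ in $\Jmc$ to depth $m$. Then, for every such $E$ and every accessible $F\in\Phi$ with $D_E\sub_+F$, apply the following rules.
\begin{description}
\item[(R1)] If $\Lmc$ has descriptions and $F$ is $\Omc^+$-unique, add $E\sub\{\iota X_F\}$ to $\Tmc$ and $\top\sub\exists u.\{\iota D_E\}$ to $\Rmc$.
\item[(R2)] If $\Lmc$ has negation, add $E\sub X_F$ to $\Tmc$ and $D_E\sub X_F$ to $\Rmc$.
\end{description}
Stop after a round that leaves $\Tmc$ unchanged, and \emph{accept} iff $\Tmc\models X_A\sub B$. The concepts $D_E$ enter $\Rmc$ but never $\Tmc$. So $\Psi$ covers $\Tmc$ throughout, and $\Jmc$ always has at most $2|\Psi|$ elements.

\begin{lemma}\label{lem:alg}
The ontology $\Tmc$ remains satisfiable, and the algorithm runs in polynomial time. If it accepts, an interpolant of the form~\eqref{eq:int} can be computed as a DAG in polynomial time. Otherwise, no $\Lmc$ interpolant exists.
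\end{lemma}

Together with the case of \ALCO, this proves Theorem~\ref{thm:int}, and hence the upper bounds in Points~(1) and~(2) of Theorem~\ref{thm:main} for $\Lmc\ne\ALCOd$.

We turn to Points~(3) and~(4). If $a$ has an FO$(\Sigma)$ RE, then Condition~(iii) of Lemma~\ref{lem:crit} holds for $A=B=\{a\}$. So $a$ has an $\ALCOud(\Sigma)$ RE $D\sqcap\gamma$ of the form~\eqref{eq:int}. If $a$ denotes w.r.t.~$\Omc$, then $\Omc\models\Gamma$, and the plain concept $D$ is already an RE. This proves Point~(4).

In general, $\gamma$ is a conjunction of concepts $\forall u.H$ and $\neg\forall u.H$ with $H$ free of $u$. In a model of $\Omc$ in which $\gamma$ holds, $D$ coincides with $\{a\}$. Hence $\{\iota D\}\sqcap\gamma$ is an RE as well. At an element satisfying $\{\iota D\}$, the concept $\forall u.H$ is equivalent to $H\sqcap\{\iota(D\sqcup\neg H)\}$; a similar device is used in~\cite{WZ}. This replacement gives an $\ALCOd(\Sigma)$ RE in polynomial time. Point~(3) and the upper bounds for \ALCOd{} follow.

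It remains to prove the lower bounds. Both arguments also work on total interpretations. By propositional Horn entailment, it is \PTime-hard to decide $P\sub_{\mathcal H}Q$ for sets $\mathcal H$ of CIs $P_1\sqcap P_2\sub P_3$ over concept names. Let $\Omc=\mathcal H\cup\{\{a\}\sub P,\ Q\sub\{a\}\}$ and $\Sigma=\{P\}$. If $P\sub_{\mathcal H}Q$, then $P$ is an RE for $a$. Otherwise, $\Omc$ has a two-element model in which $a$ satisfies all concept names and the other element satisfies just those that $P$ entails under $\mathcal H$. Exchanging the elements preserves $P$, so there is not even an FO$(\Sigma)$ RE.

For the length of REs, we use a variant of the binary tree example in~\cite{FKW}. Take $\Sigma=\{r,s,P_n\}$ and the ontology
\[
\{a\}\equiv P_0,\qquad P_i\equiv\exists r.P_{i+1}\sqcap\exists s.P_{i+1}\quad(0\le i<n).
\]
Expanding the definitions gives a plain RE. Let $T$ be the full $\{r,s\}$-tree of depth $n$ with $P_n$ true exactly at the leaves. For $w\in\{r,s\}^n$, let $T_w$ be $T$ with $P_n$ false at the leaf $w$. The disjoint union of all these trees expands to a model in which $a$ is the root of $T$. In this fixed model, replace each $\exists u.D$ in a given RE by $\top$ or $\bot$, and each $\{\iota D\}$ by $D$ or $\bot$, so that extensions are preserved. The resulting $\mathcal{ALC}$ concept separates the roots of $T$ and $T_w$. Hence it has an occurrence of $P_n$ whose enclosing role restrictions spell $w$. This holds for every $w$, so every $\ALCOud(\Sigma)$ RE has length at least $2^n$. The proof of Theorem~\ref{thm:main} is complete.

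\section{Related Work}

The closest work besides~\cite{AMOW} is that of Fortin, Konev and Wolter~\cite{FKW}. They prove that the existence of interpolants and explicit definitions is in \PTime{} for $\mathcal{EL}$ with nominals, $u$, $\bot$ and role inclusions, with tight exponential size bounds. Since a possibly non-denoting name can be simulated by a concept name, this covers RE existence when both the ontology and the RE are free of descriptions and negation. Like~\cite{AMOW}, they test what the $\Sigma$-part of a canonical model entails. This corresponds to our algorithm with neither rule. They also observe that Beth definability fails for these logics.

For \ALCO{} and \ALCOu{} ontologies, the existence of explicit definitions is 2\ExpTime-complete~\cite{AJMOW}. Jung, Ko\l odziejski and Wolter~\cite{JKW} construct interpolants of fourfold exponential size in the corresponding hybrid logics, and prove a triple exponential lower bound in the presence of the universal modality. Interpolation cannot be restored in any decidable first-order fragment extending basic hybrid logic, under natural closure conditions~\cite{tC}. Lemma~\ref{lem:crit} avoids this obstacle because only the interpolant may use negation. Its proof amalgamates two models by pairing types, an idea familiar from modal interpolation~\cite{Marx}. The additional point is to select pairs so that singletons survive on both sides.

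Small canonical models for $\mathcal{EL}$ with nominals go back to~\cite{BBL}. The characterisation of $\mathcal{EL}$ by simulations and products is due to Lutz, Piro and Wolter~\cite{LPW}, and Point~(3) of Theorem~\ref{thm:sim} follows their pattern. Bisimulations for languages with descriptions and negation are given in~\cite{AMOW,WZ}.

\section{Discussion}

Under \ELOud{} ontologies, deciding the existence of an RE and constructing one are no harder than entailment, whether or not the name denotes. Negation and descriptions make additional names definable only when denotation may fail, and together they reach the full power of FO. We have not considered ontologies with role inclusions or inverse roles. For \ALCOd, we have treated REs but not arbitrary interpolants. Finally, our algorithm makes no attempt to find a shortest RE, which would be desirable when REs are shown to users.

\begin{thebibliography}{99}
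\bibitem{AJMOW} A.~Artale, J.~C. Jung, A.~Mazzullo, A.~Ozaki, F.~Wolter. Living without Beth and Craig: Definitions and interpolants in description and modal logics with nominals and role inclusions. \emph{ACM Trans. Comput. Log.} 24(4), 2023.
\bibitem{AMOW} A.~Artale, A.~Mazzullo, A.~Ozaki, F.~Wolter. On free description logics with definite descriptions. In \emph{KR}, 2021. arXiv:2106.15513.
\bibitem{BBL} F.~Baader, S.~Brandt, C.~Lutz. Pushing the $\mathcal{EL}$ envelope. In \emph{IJCAI}, 2005.
\bibitem{tC} B.~ten Cate. Interpolation for extended modal languages. \emph{J. Symb. Log.} 70(1), 2005.
\bibitem{CK} C.~C. Chang, H.~J. Keisler. \emph{Model Theory}. North-Holland, 1990.
\bibitem{FKW} M.~Fortin, B.~Konev, F.~Wolter. Interpolants and explicit definitions in extensions of the description logic $\mathcal{EL}$. In \emph{KR}, 2022. arXiv:2202.07186.
\bibitem{JKW} J.~C. Jung, J.~Ko\l odziejski, F.~Wolter. Computation and size of interpolants for hybrid modal logics. arXiv:2602.15821, 2026.
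\bibitem{LPW} C.~Lutz, R.~Piro, F.~Wolter. Description logic TBoxes: Model-theoretic characterizations and rewritability. In \emph{IJCAI}, 2011.
\bibitem{LW} C.~Lutz, F.~Wolter. Deciding inseparability and conservative extensions in the description logic $\mathcal{EL}$. \emph{J. Symb. Comput.} 45(2), 2010.
\bibitem{Marx} M.~Marx. Interpolation in modal logic. In \emph{AMAST}, 1998.
\bibitem{WZ} P.~A. Wa\l\k{e}ga, M.~Zawidzki. Hybrid modal operators for definite descriptions. In \emph{JELIA}, 2023. arXiv:2410.10439.
\end{thebibliography}

\appendix
\section*{Appendix}

Properties~(1)--(5) are those of Section~\ref{sec:basic}.

\subsection*{Proofs for Section~\ref{sec:can}}

\begin{proof}[of Lemma~\ref{lem:truth}]
We use induction on concepts. The cases of $\top$, $\bot$ and $\sqcap$ follow from the definition of a type. Those of atoms and $\exists r.E$ follow from (L1) and (L2). Next, $\exists u.E\in t_x$ iff $E$ is inhabited. By (L3), this holds iff $E$ is in some label, that is, iff $E^\Imc\ne\emptyset$. Finally, $\{\iota E\}\in t_x$ iff $E\in t_x$ and $E$ is unique. By (L3), this holds iff $x$ is the only element with $E$ in its label, that is, iff $E^\Imc=\{x\}$. The last claim holds because types are closed under subsumers in $\Phi$.\qed
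\end{proof}

\begin{proof}[of Lemma~\ref{lem:models}]
Let $E\in\Phi$ be inhabited. If $E$ is unique, then $t(E)$ is the only type containing it, and it has one copy. Otherwise, $t(E)$ is not singular, by Property~(5), and it has two copies in both models. This gives (L3). In particular, each $\{a\}$ is in the label of at most one element, so both structures are partial interpretations. Condition (L1) holds by definition.

Every edge of $\Kmc$ is an edge of $\Mmc$, so the definition of $\coh_r$ gives the `if' direction of (L2) in both models. Conversely, if $\exists r.E\in t$, then $E$ is inhabited and $(t,i)$ has an $r$-edge to $[E]$.

Only role names occurring in $\Tmc$ have edges in $\Kmc$, so $\Kmc$ is computed by polynomially many entailment tests. By Lemma~\ref{lem:truth}, $\Kmc\models\Tmc$ and $(t(E),i)\in E^\Kmc$. Hence $E\sub_\Tmc D$ implies $(t(E),i)\in D^\Kmc$. The converse follows by induction on $D$, since all atoms and edges of $\Kmc$ are entailed.\qed
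\end{proof}

\begin{proof}[of Lemma~\ref{lem:cons}]
(1) For every inhabited \ELO{} concept $G$, all $(t,i)$ with $t\supseteq t(G)$ are in $G^\Mmc$. This follows by induction on $G$: inhabited atoms belong to $\Phi$, and $t\supseteq t(\exists r.G')$ implies $t\coh_r t(G')$. So, if $|D^\Mmc|=1$, then $t(D)$ has only one copy. It therefore contains a unique $F\in\Phi$, and Property~(5) applies.

(2) If $t(D)$ is singular, then $D$ is equivalent to a member of $\Phi$ and we are done. Otherwise, let $\Kmc'$ be the small model of $\Tmc$ over the union of $\Phi$ and the subconcepts of $D$. Restrict its labels to $\Phi$. Add a new element $x$ with label $t(D)\subseteq\Phi$, satisfying the atoms in this label and having no incoming edges. For each role name $s$, give $x$ an $s$-edge to $[E]$ whenever $\exists s.E$ is in $t(D)$ or is a top-level conjunct of $D$.

Each new edge satisfies $D\sub_\Tmc\exists s.E$, and $t(D)$ is not singular. So (L1)--(L3) hold for $\Phi$, and we obtain a model of $\Tmc$. The old elements satisfy the same \ELO{} concepts as in $\Kmc'$. Hence $x$ satisfies $D$, and therefore $\exists r.D'$. Thus some $r$-successor $[E]$ of $x$, with $E$ as above, satisfies $D'$, and $E\sub_\Tmc D'$ by Lemma~\ref{lem:models}. If $\exists r.E\in t(D)$, take $F=\exists r.E$. Otherwise, take $D_1=E$.\qed
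\end{proof}

\begin{proof}[of Theorem~\ref{thm:can}]
Let $\Tmc=\Omc\cup\{\top\sub\exists u.A\}$, and let $\Phi$ be the least closed set covering $\Tmc$. Take $\Imc=\Mmc\times\Kmc$ and $d=([A],[A])$. Then $\Imc$ has $2^{O(n)}$ elements. By Property~(3), it is a model of $\Omc$ with $d\in A^\Imc$, so $d$ satisfies all subsumers of $A$.

Conversely, let $d\in C^\Imc$. By Properties~(3) and~(4), $C^\flat\sqcap\gamma(C)$ holds at $[A]$ in both factors. By Lemma~\ref{lem:models}, $A\sub_\Tmc C^\flat$, and $D$ is inhabited for each conjunct $\exists u.D$ or $\exists u.\{\iota D\}$ of $\gamma(C)$ with $D$ in \ELO. In the second case $|D^\Mmc|=1$, so $D$ is unique by Lemma~\ref{lem:cons}(1). Thus $A\sub_\Tmc C$, which is equivalent to $A\sub_\Omc C$.

Now let $(\Imc,d)$ be canonical for $\Omc_n$ and $\{a\}$. Then $P_i^\Imc\cap Q_i^\Imc=\{d\}$ for all $i$. Consider the $2^n$ concepts $D=Y_1\sqcap\dots\sqcap Y_n$ with $Y_i\in\{P_i,Q_i\}$. The ontology entails $\{a\}\sub D$. It does not entail $\{a\}\sub\{\iota D\}$, since a second element may satisfy exactly $Y_1,\dots,Y_n$. So each $D^\Imc$ has an element other than $d$. These elements are pairwise distinct, since an element satisfying two different such concepts lies in some $P_i^\Imc\cap Q_i^\Imc$.\qed
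\end{proof}

\subsection*{Proofs for Section~\ref{sec:sim}}

\begin{proof}[of Theorem~\ref{thm:sim}]
(1) Let $Z$ be the simulation. By Property~(4), it suffices to consider $D$, $\exists u.D$ and $\exists u.\{\iota D\}$ for plain $D$. The first two cases are immediate. Suppose $D^\Imc=\{x\}$, and choose $(x,y)\in Z$. Then $y\in D^\Jmc$. If $D^\Jmc$ contained $y'\ne y$, then $(x,y')$ would satisfy $D$ in the product, and $(\iota)$ would give $x'\ne x$ in $D^\Imc$. Hence $D^\Jmc=\{y\}$.

(2) Let $\mathrm{tp}(x)$ be the set of plain concepts true at $x$. Inclusion between these sets is an $\ELO(\Sigma)$ simulation from any interpretation to an $\omega$-saturated one. Indeed, if $\mathrm{tp}(x)\subseteq\mathrm{tp}(y)$ and $x'$ is an $r$-successor of $x$, with $r\in\Sigma$, then each finite part of $\mathrm{tp}(x')$ holds at an $r$-successor of $y$, and saturation applies.

Let $Z$ be this simulation from $\Imc$ to $\Jmc$. It contains $(d,e)$. For $x\in\Delta^\Imc$ and $D\in\mathrm{tp}(x)$, the concept $\exists u.D$ holds at $d$ and hence at $e$. By saturation of $\Jmc$, the domain of $Z$ is $\Delta^\Imc$.

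For $(\iota)$, let $(x,y)\in Z$ and $y'\ne y$. By Property~(3), $\mathrm{tp}((x,y'))=\mathrm{tp}(x)\cap\mathrm{tp}(y')$. Each $D$ in this set holds at both $y$ and $y'$. So $\exists u.\{\iota D\}$ fails at $e$, hence at $d$, and $D^\Imc$ has an element other than $x$. The set is closed under conjunction, so saturation of $\Imc$ gives a single $x'\ne x$ satisfying all of it. As $\Imc$ is saturated, $(\Imc\times\Jmc,(x,y'))\le_\Sigma(\Imc,x')$.

(3) Concepts have both preservation properties, by Point~(1) and Property~(3). Conversely, suppose $\varphi$ has them. If $\varphi$ is unsatisfiable, it is equivalent to $\bot$. Otherwise, by compactness, it suffices to show that $\varphi$ holds at every $(\Jmc,e)$ that satisfies all $\ELOud(\Sigma)$ concepts entailed by $\varphi$.

Let $C_1,\dots,C_k$ be $\ELOud(\Sigma)$ concepts false at $e$. Each $\varphi\wedge\neg C_i$ has a pointed model, and the product of these models satisfies $\varphi$ and no $C_i$. By compactness, some $(\Imc,d)$ satisfies $\varphi$ and none of the $\ELOud(\Sigma)$ concepts false at $e$. Pass to $\omega$-saturated elementary extensions. Then $(\Imc,d)\le^\iota_\Sigma(\Jmc,e)$ by Point~(2), and so $\varphi$ holds at $e$.\qed
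\end{proof}

\subsection*{Proofs for Section~\ref{sec:re}}

\begin{proof}[of Lemma~\ref{lem:crit}]
Compactness and~\eqref{eq:int} give (ii)$\Rightarrow$(i), and (i)$\Rightarrow$(iii) is clear. We derive (ii) from (i), or from (iii) if $\Lmc=\ALCOud$.

\smallskip\noindent
\emph{Languages without negation.} Let $C$ be an interpolant. By Property~(4), $A\sub_+C^\flat$, and $\top\sub_+G$ for every conjunct $G$ of $\gamma(C)$. These CIs $\top\sub G$ belong to $\Gamma$. Only accessibility in the absence of $u$ needs comment: if $\{\iota D\}$ occurs in $C$ below the sequence of roles $\pi$, then $C\sub\exists\pi.D^\flat$ is valid. Hence $\Omc\cup\Gamma$ entails $C^\flat\sub C$ and $C\sub B$.

\smallskip\noindent
\emph{Preparation for \ALCOu{} and \ALCOud.} Let $\Tmc_1=\Omc^+$ and $\Tmc_2=\Omc\cup\Gamma$. Then $\Tmc_1\models\Tmc_2$. By (G1) and (G3), the two sets have the same inhabited plain concepts, and these have the same plain subsumers. A \emph{$j$-type} is a type for $\Tmc_j$ over the set of \emph{all} \ELOud{} concepts, and $t_j(G)$ is $t(G)$ for $\Tmc_j$. The \emph{trace} of a type is its set of plain concepts. If $s$ is the trace of a $1$-type or of a $2$-type, then for both $j$,
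\[
\gen{s}_j=\bigcup_{D\in s}t_j(D)
\]
is a $j$-type with trace $s$. We claim:
\begin{description}
\item[(a)] Let $r\in\Sigma$, and let $t\coh_r t'$ be $i$-types with traces $s$ and $s'$. Then $\bar t\coh_r\gen{s'}_j$ for every $j$-type $\bar t$ with trace $s$.
\end{description}
Indeed, let $E\in\gen{s'}_j$, say $D\sub_{\Tmc_j}E$ with $D\in s'$. Then $\exists r.D\in s\subseteq\bar t$, so $\exists r.E\in\bar t$.

Let $s_A$ be the trace of $t_1(A)$. Condition~(ii) says exactly that $B\in\gen{s_A}_2$.

\smallskip\noindent
\emph{The case of \ALCOu.} By (a), equality of traces is a bisimulation for the atoms and roles over $\Sigma$ between the type models of $\Tmc_1$ and $\Tmc_2$. It is total on both sides, so it preserves $\ALCOu(\Sigma)$ concepts. An interpolant holds at $(t_1(A),0)$, and hence at $(\gen{s_A}_2,0)$. So $B$ holds there, and $B\in\gen{s_A}_2$ by Lemma~\ref{lem:truth}.

\smallskip\noindent
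\emph{The case of \ALCOud.} By (G2), $\Tmc_1$ and $\Tmc_2$ now also have the same unique plain concepts. This yields:
\begin{description}
\item[(b)] If $\gen{s}_j$ is singular for some $j$, then for both $i$ the type $\gen{s}_i$ is singular and is the only $i$-type with trace $s$.
\end{description}
Indeed, some $D\in s$ is subsumed by a $\Tmc_j$-unique concept. So $D$ is unique for both sets of CIs, and every $i$-type containing $D$ equals $t_i(D)$.

Let $\Delta$ consist of the triples $(p_1,p_2,k)$ such that:
\begin{itemize}
\item each $p_j$ is a $j$-type, and both have the same trace $s$;
\item $p_1=\gen{s}_1$ or $p_2=\gen{s}_2$;
\item $k=0$ if $p_1$ or $p_2$ is singular, and $k\in\{0,1\}$ otherwise.
\end{itemize}
Define $\Imc_j$ on $\Delta$ by labelling each triple with $p_j$ and letting atoms hold where they are in the label. For $r\notin\Sigma$, put an $r$-edge from $(p_1,p_2,k)$ to $(p_1',p_2',k')$ in $\Imc_j$ iff $p_j\coh_r p_j'$. For $r\in\Sigma$, require both $p_1\coh_r p_1'$ and $p_2\coh_r p_2'$. Thus $\Imc_1$ and $\Imc_2$ agree on $\Sigma$. We check (L2) and (L3) for $\Imc_1$; the argument for $\Imc_2$ is symmetric.

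Let $E$ be $\Tmc_1$-inhabited, let $s$ be the trace of $t_1(E)$, and put $x_E=(t_1(E),\gen{s}_2,0)\in\Delta$. If $\exists r.E\in p_1$, then $p_1\coh_r t_1(E)$. So $x_E$ is an $r$-successor of $(p_1,p_2,k)$, using (a) if $r\in\Sigma$. The other direction of (L2) is immediate.

If $E$ is not unique, then $t_1(E)$ is not singular. By (b), neither is $\gen{s}_2$, so $x_E$ has a second copy. If $E$ is unique and $E\in p_1$, then $p_1=t_1(E)$ and $k=0$. Either $p_2=\gen{s}_2$, or $p_1=\gen{s}_1$ is singular, in which case (b) again gives $p_2=\gen{s}_2$. So the triple is $x_E$. This proves (L3), and also shows that individual names are interpreted legitimately.

By Lemma~\ref{lem:truth}, both $\Imc_j$ are models of $\Omc$, and $x_A\in A^{\Imc_1}$. By (iii), $x_A\in B^{\Imc_2}$, that is, $B\in\gen{s_A}_2$.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:unf}]
Since $\Smc^{m+1}\models\Smc^m$, the sets
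\[
Q_m=\{(y,E)\in\Delta^\Imc\times\Theta\mid\Smc^m\models U^m_y\sub E\}
\]
increase with $m$. So $Q_k=Q_{k+1}$ for some $k\le|\Delta^\Imc||\Theta|$, and it suffices to show $(x,F)\in Q_k$. This is trivial if $\Smc^k$ is unsatisfiable. Otherwise, let $\Mmc$ be the type model of $\Smc^k$ over $\Theta$. It satisfies $\Smc$. Each $U^k_y$ is inhabited, so we can put $t_y=t(U^k_y)$ and
\[
X_y^\Mmc=\{(t,i)\in\Delta^\Mmc\mid t\supseteq t_y\}\ne\emptyset.
\]
If an atom $P$ over $\Sigma$ holds at $y$, then $(y,P)\in Q_{k+1}=Q_k$, so $P\in t_y$. Suppose $(y,z)\in r^\Imc$ with $r\in\Sigma$, and let $\exists r.E\in\Theta$ with $E\in t_z$. As $U^{k+1}_y\sub\exists r.U^k_z$ is valid, $(y,\exists r.E)\in Q_{k+1}=Q_k$. Hence $t\coh_r t_z$ for all $t\supseteq t_y$. Thus $\Mmc\models\Dmc_\Imc$.

If $(D\sub X_y)\in\Gmc$ and $D\in t$, then $t\supseteq t(D)\supseteq t_y$, because $\Smc^k$ contains $D\sub U^k_y$. Thus $\Mmc\models\Gmc$. The hypothesis now gives $(t_x,0)\in F^\Mmc$. So $F\in t_x$, as required.\qed
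\end{proof}

\begin{proof}[of Lemma~\ref{lem:alg}]
Throughout, $U^k_x$ is an unravelling in $\Kmc_0$. We maintain two invariants:
\begin{description}
\item[(I1)] $\Tmc_0\cup\Rmc\models\Tmc$;
\item[(I2)] for every $k$, replacing each $X_x$ by $U^k_x$ turns every record into a member of $\Gamma$.
\end{description}
They have the following consequence. Choose $k$ so that $U^k_x$ and $U^{k+1}_x$ have the same extension in the finite model $\Kmc$, for all $x$, and interpret $X_x$ by this extension. The expansion $\Kmc^*$ satisfies $\Tmc_0$. It satisfies $\Rmc$ by (I2), and hence $\Tmc$ by (I1). So $\Tmc$ is satisfiable and $\Jmc$ is defined. A plain concept that holds somewhere in $\Jmc$ is $\Tmc$-inhabited, so it is non-empty in $\Kmc$. By Lemma~\ref{lem:models}, we obtain:
\begin{description}
\item[(I3)] every plain concept that holds somewhere in $\Jmc$ is $\Omc^+$-inhabited.
\end{description}

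\noindent
\emph{The rules preserve the invariants.} At the start of a round, $E\sub_\Tmc D_E$ by Lemma~\ref{lem:models}, and $D_E$ is $\Omc^+$-inhabited by (I3).

For (R2), this gives (I1) at once. The concept $D_E$ is accessible, since $\Lmc$ has $u$ in this case. Also $D_E\sub_+F\sub_+U^k_{[F]}$ for all $k$, which gives (I2).

For (R1), Property~(5) gives $\Omc^+\models D_E\equiv F$. So $D_E$ is unique and accessible, which gives (I2). Moreover, $D_E$ holds at $[F]$ in $\Kmc_0$, so $\Tmc_0\models X_F\sub D_E$. In a model of $\Tmc_0$ and the new record, $X_F$ is non-empty and $D_E$ is a singleton. They therefore coincide, and $E\sub\{\iota X_F\}$ follows from $E\sub D_E$.

\smallskip\noindent
\emph{Running time.} At most $2|\Psi||\Phi|$ CIs can be added to $\Tmc$, which bounds the number of rounds. Each round makes polynomially many entailment tests on DAGs of polynomial size. So Property~(2) applies, and $\Rmc$ has polynomial DAG size.

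\smallskip\noindent
\emph{Acceptance.} By (I1), $\Tmc_0\cup\Rmc\models X_A\sub B$. Apply Lemma~\ref{lem:unf} to $\Kmc_0$. Let $\Smc$ consist of $\Omc$ and the records of (R1), let $\Gmc$ consist of the records of (R2), and take the least suitable $\Theta\supseteq\Phi$. For $k=|\Delta^{\Kmc_0}||\Theta|$, which is polynomial, we get $\Smc^k\models U^k_{[A]}\sub B$. By (G1) and (I2), $\Smc^k=\Omc\cup\Gamma_0$ with $\Gamma_0\subseteq\Gamma$. Since $A\sub_+U^k_{[A]}$, formula~\eqref{eq:int} gives the required interpolant.

\smallskip\noindent
\emph{Rejection.} Let $\Jmc$ be the small model of the final $\Tmc$. It satisfies $\Omc$. By the diagram, its element $[X_A]$ satisfies every plain $D$ with $A\sub_+D$. By Lemma~\ref{lem:truth}, it does not satisfy $B$. In view of Lemma~\ref{lem:crit}, it suffices to show $\Jmc\models\Gamma$. We first prove:
\begin{description}
\item[$(*)$] if $y=(t(E),i)$ satisfies a plain $D$ in $\Jmc$, and $D\sub_+F$ with $F\in\Phi$, then $D_E\sub_+F$.
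\end{description}
By Lemma~\ref{lem:models}, $[E]$ also satisfies $D$. Form the diagram $\Dmc_\Jmc$ with new names $X'_z$. Then $\Omc^+\cup\Dmc_\Jmc\models X'_{[E]}\sub F$. Apply Lemma~\ref{lem:unf} to $\Jmc$, with $\Smc=\Omc^+$, $\Gmc=\emptyset$ and $\Theta=\Phi$. Since $m\ge|\Delta^\Jmc||\Phi|$, we get $\Smc^m\models D_E\sub F$. By (I3), $\Omc^+\models\Smc^m$. This proves $(*)$.

(G1) An accessible plain $D$ holds at some $x$ in $\Kmc_0$. Hence $\emptyset\ne X_x^\Jmc\subseteq D^\Jmc$.

(G2) Let $D$ be plain, accessible and $\Omc^+$-unique. By Lemma~\ref{lem:cons}(1), it is $\Omc^+$-equivalent to some $F\in\Phi$, which is then unique and accessible. Let $y=(t(E),i)\in D^\Jmc$. By $(*)$ and (R1), $\Tmc$ contains $E\sub\{\iota X_F\}$. Thus $D^\Jmc\subseteq\{\iota X_F\}^\Jmc$. Together with (G1), this gives $|D^\Jmc|=1$.

(G3) Let $D$ be plain and accessible, and let $y\in D^\Jmc$. If $D\sub_+F$ with $F\in\Phi$, then $F$ is accessible, and $(*)$ and (R2) give $y\in X_F^\Jmc$. So $y$ satisfies all plain $\Omc^+$-subsumers of $F$.

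We now show that $D\sub_+D'$ implies $y\in(D')^\Jmc$, by induction on the plain concept $D'$, simultaneously for all such $D$ and $y$. The cases of $\top$ and $\sqcap$ are clear, and $D'=\bot$ is impossible. If $D'$ is an atom, use the observation just made with $F=D'$. If $D'=\exists r.D''$, apply Lemma~\ref{lem:cons}(2). Its first alternative is again covered by the observation. In the second, $y$ has an $r$-successor satisfying an accessible plain $D_1$ with $D_1\sub_+D''$, and the induction hypothesis applies.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:int} for \ALCO]
We keep $\Phi$, $\Kmc_0$ and accessibility as defined for languages without $u$. An \ALCO{} concept can impose CIs only on elements reachable along roles in $\Sigma$. We mark such elements by a fresh concept name $V$. Let $\Gamma_V$ consist of
\[
V\sub\forall r.V,\qquad\top\sub\exists u.(V\sqcap D),\qquad V\sqcap D\sub D',
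\]
for all role names $r\in\Sigma$, accessible plain $D$, and plain $D'$ with $D\sub_+D'$.

\smallskip\noindent
\emph{A necessary condition.} We show that if an \ALCO{} interpolant exists, then $\Omc\cup\Gamma_V\models V\sqcap D\sub B$ for some plain $D$ with $A\sub_+D$.

Use the notation from the proof of Lemma~\ref{lem:crit}, with $\Tmc_1=\Omc^+$ and $\Tmc_2=\Omc\cup\Gamma_V$. Every model of $\Tmc_1$ satisfies $\Tmc_2$ when $V$ is interpreted as the whole domain. Call a set $s$ of accessible plain concepts \emph{good} if it contains $\top$ and is closed under conjunction and plain $\Omc^+$-subsumers. For good $s$, keep $\gen{s}_1$ and redefine $\gen{s}_2=\bigcup_{D\in s}t_2(V\sqcap D)$. Both are types with trace $s$.

In the type model of $\Tmc_2$, delete the $r$-edges, for $r\in\Sigma$, that lead from $V$ to its complement. Condition (L2) survives, since $\Tmc_2\models V\sqcap\exists r.E\sub\exists r.(V\sqcap E)$. So the result is a model of $\Omc$. Relate an element of the type model of $\Tmc_1$ to an element of $V$ in this model if they have the same good trace $s$. For $r\in\Sigma$, any $r$-successor of either element has a good trace $s'$, with $\exists r.D\in s$ for all $D\in s'$. It is therefore matched by $(\gen{s'}_2,0)$ or $(\gen{s'}_1,0)$, respectively. So the relation is a bisimulation, and it links $(t_1(A),0)$ to $(\gen{s_A}_2,0)$. An interpolant thus forces $B\in\gen{s_A}_2$, as claimed.

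\smallskip\noindent
\emph{The algorithm.} Before defining $\Psi$, add to $\Tmc_0$ all CIs $X_x\sub V$, and the CIs $V\sqcap\exists r.E\sub\exists r.(V\sqcap E)$ for $\exists r.E\in\Phi$ with $r\in\Sigma$. Apply (R2) only if $E\sub_\Tmc V$, and record $V\sqcap D_E\sub X_F$. Invariant (I1) holds as before. In place of (I2), we have $D\sub_+U^k_x$ for every record $V\sqcap D\sub X_x$ and every $k$. Interpreting $V$ in $\Kmc^*$ as the whole domain, we again obtain satisfiability of $\Tmc$, (I3), $(*)$ and the time bound.

\smallskip\noindent
\emph{Rejection.} Obtain $\Jmc'$ from the final $\Jmc$ by deleting the $r$-edges, for $r\in\Sigma$, from $V$ to its complement. For each $\exists r.E\in\Psi$ with $r\in\Sigma$, either $\exists r.E\in\Phi$ or $E\sub_\Tmc V$. In both cases, elements of $V$ with this concept in their label keep a witness. So (L2) survives and $\Jmc'\models\Tmc$. By Lemma~\ref{lem:models}, a plain concept true at $(t(E),i)$ in $\Jmc$ subsumes $E$ under $\Tmc$. Hence plain concepts have the same extensions in $\Jmc$ and $\Jmc'$. The arguments for (G1) and (G3), applied to the elements of $V$ in $\Jmc'$, now show $\Jmc'\models\Gamma_V$. So $[X_A]$ refutes the necessary condition.

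\smallskip\noindent
\emph{Acceptance.} Put $V^0=\top$ and
\[
V^{j+1}=\bigsqcap_{(V\sqcap D\sub X_x)\in\Rmc}(D\Rightarrow U^{j+1}_x)\ \sqcap\ \bigsqcap_{r\in\Sigma}\forall r.V^j.
\]
Then $V^{j+1}\sub V^j$ is valid, and $\top\sub_+V^j$. Let $W$ be the disjoint union of $\Delta^{\Kmc_0}$ and $\Phi$. Put $H^j_x=U^j_x\sqcap V^j$ for $x\in\Delta^{\Kmc_0}$, and $H^j_E=E\sqcap V^j$ for $E\in\Phi$. Let $\Theta$ be the least closed set that includes $\Phi$ and contains the concepts $D$ in the records. Define
\begin{align*}
\Smc^j&=\Omc\cup\{\top\sub\exists u.H_x^{j+|W|}\mid x\in\Delta^{\Kmc_0}\},\\
Q_j&=\{(w,E)\in W\times\Theta\mid\Smc^j\models H^j_w\sub E\}.
\end{align*}
The sets $Q_j$ increase, so $Q_k=Q_{k+1}$ for some $k\le\ell$, where $\ell=|W||\Theta|$. We show $([A],B)\in Q_k$, and may assume that $\Smc^k$ is satisfiable.

Let $W_0$ be the least subset of $W$ that includes $\Delta^{\Kmc_0}$ and contains $E$ whenever $w\in W_0$, $r\in\Sigma$, $\exists r.E\in\Phi$ and $(w,\exists r.E)\in Q_k$. In this situation,
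\begin{equation}\label{eq:step}
\Smc^k\models H^{j+1}_w\sub\exists r.H^j_E\quad\text{for all }j\ge k.
\end{equation}
Every $w\in W_0$ is reached in at most $|W|$ such steps, so $H^k_w$ is $\Smc^k$-inhabited. In the type model of $\Smc^k$ over $\Theta$, put $t_w=t(H^k_w)$ for $w\in W_0$. Interpret $V$ by the copies of these types, and $X_x$ by the copies of those $t_w$ that include $t_x$.

This model satisfies $\Omc$ and all $X_x\sub V$. It satisfies the diagram as in the proof of Lemma~\ref{lem:unf}, since $H^{k+1}_x\sub\exists r.H^k_y$ is valid for each $r$-edge $(x,y)$ of $\Kmc_0$ with $r\in\Sigma$. If $r\in\Sigma$ and $\exists r.E\in t_w\cap\Phi$, then~\eqref{eq:step} and $Q_k=Q_{k+1}$ give $t_w\coh_r t_E$. So $V\sqcap\exists r.E\sub\exists r.(V\sqcap E)$ holds. Finally, let $V\sqcap D\sub X_x$ be a record and $D\in t_w$. Then $\Smc^k\models H^k_w\sub H^k_x$, so $t_w\supseteq t_x$. Thus the model satisfies $\Tmc_0\cup\Rmc$. Acceptance and (I1) give $B\in t_{[A]}$, that is, $([A],B)\in Q_k\subseteq Q_\ell$.

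For each $x=(t(F),i)$ in $\Kmc_0$, let $\pi_x$ witness that $F$ is accessible. The $\ALCO(\Sigma)$ concept
\[
H^\ell_{[A]}\sqcap\bigsqcap_{x\in\Delta^{\Kmc_0}}\exists\pi_x.H_x^{\ell+|W|}
\]
subsumes $A$ under $\Omc$. Every model of $\Omc$ in which it is non-empty satisfies $\Smc^\ell$, so it is subsumed by $B$. It is therefore an interpolant, and its DAG is computable in polynomial time.\qed
\end{proof}

\end{document}
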